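\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\ang}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension Modules Without Perturbational Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
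Power classified the operator algebras $A$ that are locally approximated by direct sums of matrix algebras over a perturbationally stable finitely acting algebra $E$. His invariant is the scaled metrized $V_E$-module $\Hom_a(E,A\otimes\sK)$. We obtain a classification for every $E$, and for all approximately finitely acting operator algebras, by requiring isomorphisms of the invariant to respect approximate maps as well as exact ones. For stable $E$ this is the original requirement. In general the original requirement is insufficient, even for direct limits over an algebra of finite embedding type. We also show that digraph algebras need not be stable, that regular families need not be isoclassic, that standard diagonals in a regular limit algebra need not be conjugate by an automorphism, and that the categories LIM, AFA and AFA$_\epsilon$ are distinct.
\end{abstract}

\maketitle
\tableofcontents

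\section{Introduction}

Elliott's classification of AF C*-algebras \cite{ell} was extended to nonselfadjoint algebras by Power \cite{pow}. The scalars are replaced by an operator algebra $E$ which is \emph{finitely acting}, meaning that $C^*(E)$ is finite-dimensional. The building blocks are the \emph{elementary $E$-algebras} $E\otimes M_{n_1}\oplus\dots\oplus E\otimes M_{n_r}$, and $\AF_E$ is the class of algebras that they approximate locally. The dimension group is replaced by the metrized semigroup
\[
H(A)=\Hom_a(E,A\otimes\sK)
\]
of approximate inner equivalence classes of star-extendible homomorphisms. This has a scale $\Sigma(A)$, and it is a right module for the semiring $V_E$ of classes of maps $E\to E\otimes\sK$. Theorem 6.2 of \cite{pow} asserts that algebras in $\AF_E$ are isomorphic if and only if their scaled modules are bicontinuously isomorphic, provided that $E$ is \emph{perturbationally stable}. This means that an approximate inclusion of an elementary $E$-algebra in another is close to an exact one, uniformly in the second algebra.

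Stability is difficult to verify. The principal positive result is Haworth's \cite{haw}, for the upper triangular matrix algebras. It is asked in \cite[Remark 6.7]{pow} whether every finitely acting algebra is stable, and it is suggested there that digraph algebras are. Without stability, \cite[Corollary 5.2]{pow} gives only a sufficient condition for isomorphism, in terms of chosen direct systems. We know of no later classification that covers a general $E$.

Our first result removes the hypothesis. We keep the semigroup $H(A)$ and ask that an isomorphism respect the action of approximate maps $E\to E\otimes M_k$ in the limit. This classifies $\AF_E$ for every unital $E$, and it reduces to Power's theorem when $E$ is stable (Theorem \ref{fixed}). A version in which the building blocks vary classifies the whole category AFA of approximately finitely acting algebras (Theorem \ref{general}). The proof is an approximate intertwining, in the spirit of Elliott \cite{ell2}.

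One would prefer Power's theorem to hold word for word for all $E$. Our main construction shows that it does not (Theorem \ref{counter}). There is an indecomposable $E$ of finite embedding type with two direct limits of elementary $E$-algebras that are not even stably isomorphic, although their scaled $V_E$-modules are bicontinuously isomorphic. The reason is that $H(A)$ may contain classes arising from representations of an irrational rotation algebra. These do not come from any finite stage, and yet $V_E$ cannot distinguish them from classes that do.

We also answer several related questions from \cite{pow}. There is a digraph algebra on $\bbC^{60}$ that is not stable (Theorem \ref{unstable}). There is a digraph whose regular maps do not form an isoclassic family, so the functoriality hypothesis in the algebraic classification \cite[Theorem 4.3]{pow} cannot be dropped either. The same example gives a negative solution to the uniqueness problem for standard diagonals in regular limit algebras (Theorem \ref{diag}). Donsig and Power \cite{dp} showed that such diagonals need not be conjugate by an approximately inner automorphism, and Haworth and Power \cite{hp} determined when they are. Our example excludes all bounded automorphisms. It is obtained from the quantum isomorphic graphs of Atserias et al.\ \cite{ats}. Finally, AFA contains algebras that are not direct limits of finitely acting algebras (Theorem \ref{cats}).

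The paper is arranged as follows. Section 2 contains the classification. In Section 3 we construct algebras whose maps can be determined completely, and in Section 4 we use them for the counterexample. Section 5 concerns digraph algebras, and Section 6 separates the three categories.

\section{Complete Invariants}

Operator algebras are closed and separable, and each is given with its generated C*-algebra. A \emph{map} is a star-extendible homomorphism, which we identify with its extension. Isomorphisms are star-extendible. We write $\Delta(A)=A\cap A^*$ and call the unitaries of the unitisation of $\Delta(A)$ \emph{inner}. For $*$-homomorphisms $\phi,\psi$ from a finite-dimensional C*-algebra to $C^*(A)$ put
\[
d(\phi,\psi)=\inf\{\|\Ad u\circ\phi-\psi\|:u\text{ inner}\}.
\]
For finitely acting $E$, the metric space $\Hom_a(E,A)$ consists of the maps $E\to A$ modulo distance zero. Taking norms on $E$, as in \cite{pow}, gives a uniformly equivalent metric.

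Let $\sE$ be any family of finitely acting algebras. The class $\AF(\sE)$ consists of the algebras $A$ that admit embeddings $\iota_k:E_k\to A$, with $E_k\in\sE$, such that $\dist(a,\iota_k(E_k))\to0$ for all $a\in A$. The family of all finitely acting algebras gives AFA. We use Glimm's lemma \cite[Section III.3]{dav}: if a finite-dimensional C*-algebra is nearly contained in a C*-algebra, then a unitary near $1$ conjugates it into that algebra, with estimates depending only on its dimension.

The \emph{defect} of a $*$-homomorphism $\theta:C^*(E)\to C^*(F)$ is
\[
\df\theta=\max\{\dist(\theta(a),F):a\in E,\ \|a\|\le1\}.
\]
For $x=[\phi]\in\Hom_a(F,A)$ and $y=[\psi]\in\Hom_a(E,A)$, the number $d(x\theta,y)=d(\phi\theta,\psi)$ does not depend on the representatives. We write $x_n\theta_n\to y$ if $d(x_n\theta_n,y)\to0$.

\begin{defn}
A family $\Gamma$ of functions $\Hom_a(E,A)\to\Hom_a(E,A')$, $E\in\sE$, is \emph{asymptotically natural} if
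\[
x_n\theta_n\to y\quad\text{implies}\quad\Gamma(x_n)\theta_n\to\Gamma(y)
\]
whenever $E,F_n\in\sE$ and $\theta_n:C^*(E)\to C^*(F_n)$ satisfy $\df\theta_n\to0$.
\end{defn}

Every map $A\to A'$ induces such a family.

\begin{thm}\label{general}
Let $A,A'\in\AF(\sE)$. Every asymptotically natural family $\Gamma$ is induced by a map $\Phi:A\to A'$, which is unique up to approximate inner equivalence. If $\Gamma$ is bijective with asymptotically natural inverse, then $\Phi$ may be chosen to be an isomorphism.
\end{thm}

\begin{proof}
Take $\iota_k$ as above, and let $\psi:E\to A$ be a map with $E\in\sE$. Glimm's lemma gives $*$-homomorphisms $\theta_k:C^*(E)\to C^*(E_k)$ with $\|\iota_k\theta_k-\psi\|\to0$. Since $\iota_k$ is isometric, $\df\theta_k\to0$. Hence
\begin{equation}\label{nat}
\Gamma([\iota_k])\theta_k\to\Gamma([\psi]).
\end{equation}
Apply this repeatedly, with $\psi$ the last $\iota_k$ selected. After passing to a subsequence we obtain representatives $\phi_n$ of $\Gamma([\iota_n])$ and $*$-homomorphisms $\eta_n:C^*(E_n)\to C^*(E_{n+1})$ such that
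\[
\|\iota_{n+1}\eta_n-\iota_n\|<2^{-n},\qquad\|\phi_{n+1}\eta_n-\phi_n\|<2^{-n}.
\]
For $b\in C^*(A)$ choose $c_n\in C^*(E_n)$ with $\iota_n(c_n)\to b$. If $n>m$, then comparing $c_n$ with $\eta_{n-1}\cdots\eta_m(c_m)$ gives
\[
\|\phi_n(c_n)-\phi_m(c_m)\|\le\|\iota_n(c_n)-\iota_m(c_m)\|+2^{2-m}\|c_m\|.
\]
So $\Phi(b)=\lim\phi_n(c_n)$ exists. It is independent of the choices, and $\Phi$ is a $*$-homomorphism. For $b\in A$ we may take $c_n\in E_n$, so $\Phi(A)\subseteq A'$. With $\psi$ and $\theta_k$ as at the start we have $\Phi\psi=\lim\phi_n\theta_n$, and \eqref{nat} gives $[\Phi\psi]=\Gamma([\psi])$.

If $\Phi'$ also induces $\Gamma$, then $d(\Phi\iota_k,\Phi'\iota_k)=0$ for all $k$, so $\Phi$ and $\Phi'$ are approximately inner equivalent.

Finally, let $\Psi$ induce $\Gamma^{-1}$. By uniqueness $\Psi\Phi$ and $\Phi\Psi$ are approximately inner. Elliott's intertwining argument \cite[Corollary 2.3.4]{ror} gives unitaries for which $\Ad u_n\circ\Phi$ and $\Ad v_n\circ\Psi$ converge pointwise to mutually inverse isomorphisms. These unitaries are products of inner unitaries and their images under $\Phi$ and $\Psi$, so they are inner. The limits therefore carry $A$ into $A'$ and $A'$ into $A$.
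\end{proof}

Now fix a unital finitely acting algebra $E$. The scale $\Sigma(A)\subseteq H(A)$ consists of the classes of maps into $A\otimes e_{11}$. For $x=[\phi]\in H(A)$ and a $*$-homomorphism $\theta:C^*(E)\to C^*(E)\otimes M_k$, let $x\theta$ denote $(\phi\otimes\id)\theta$, viewed as a $*$-homomorphism into $C^*(A)\otimes\sK$. When $\df\theta=0$ this is the action of $V_E$. Finite direct sums of such homomorphisms are defined up to distance zero.

\begin{defn}
An additive function $\Gamma:H(A)\to H(A')$ is \emph{asymptotically linear} if
\[
\sum_ix_{n,i}\theta_{n,i}\to y\quad\text{implies}\quad\sum_i\Gamma(x_{n,i})\theta_{n,i}\to\Gamma(y)
\]
whenever $\max_i\df\theta_{n,i}\to0$. The sums are finite, and their lengths may depend on $n$.
\end{defn}

\begin{thm}\label{fixed}
Let $E$ be any unital finitely acting algebra. Two algebras $A,A'\in\AF_E$ are isomorphic if and only if there is an additive bijection $\Gamma:H(A)\to H(A')$, with $\Gamma(\Sigma(A))=\Sigma(A')$, such that $\Gamma$ and $\Gamma^{-1}$ are asymptotically linear. If $E$ is stable, then the asymptotically linear functions are precisely the continuous $V_E$-module homomorphisms.
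\end{thm}

\begin{proof}
Necessity is clear. For sufficiency we check the hypotheses of Theorem \ref{general} for the family of elementary $E$-algebras.

The linear map $C^*(E)\to C^*(E)/E\oplus C^*(E)/E^*$ has kernel $\Delta(E)$, and linear maps between finite-dimensional operator spaces are completely bounded. So there is a constant $c$ such that, for all elementary $F$ and $a\in C^*(F)$,
\begin{equation}\label{delta}
\dist(a,\Delta(F))\le c\,\bigl(\dist(a,F)+\dist(a^*,F)\bigr).
\end{equation}
It follows that $\Delta(A)$ is AF, and so has cancellation of projections.

Let $F=\bigoplus_jE\otimes M_{m_j}$, and let $e^j_{kl}$ be the matrix units of $F^0=\bigoplus_j1\otimes M_{m_j}$. Call a $*$-homomorphism $\phi:C^*(F)\to C^*(A)$ \emph{adapted} if $\phi(F^0)\subseteq\Delta(A)$. Its \emph{corners} $\phi_j$ are its restrictions to the algebras $C^*(E)\otimes e^j_{11}$.

Adapted $\phi$ and $\psi$ are $d$-close if and only if their corners are $d$-close in $C^*(A)\otimes\sK$. Indeed, if an inner unitary $w_j$ nearly conjugates $\phi_j$ to $\psi_j$, then $\psi_j(1)w_j\phi_j(1)$ is near a partial isometry $v_j\in\Delta(A)$ from $\phi_j(1)$ to $\psi_j(1)$. The partial isometry $\sum_{j,l}\psi(e^j_{l1})v_j\phi(e^j_{1l})$ nearly intertwines $\phi$ and $\psi$, and by cancellation it extends to an inner unitary. The converse is clear.

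Corners thus identify $\Hom_a(F,A)$ with a set of tuples $(x_j)$ in $H(A)$. This set is given by the condition $\sum m_jx_j\in\Sigma(A)$. For such a tuple assembles to a map $F\to A\otimes\sK$ which takes $1$ to a projection equivalent to one in $\Delta(A)$, and this map can be conjugated into $A$. Hence $\Gamma$ induces bijections $\Hom_a(F,A)\to\Hom_a(F,A')$.

Let $\theta_n:C^*(F)\to C^*(F_n)$ have defects tending to zero. By \eqref{delta} and Glimm's lemma we may suppose that $\theta_n(F^0)\subseteq\Delta(F_n)$. If $x_n\in\Hom_a(F_n,A)$ has corners $x_{n,i}$, then $x_n\theta_n$ is adapted. Its $j$th corner is $\sum_ix_{n,i}\theta_{n,ij}$, where $\theta_{n,ij}$ is the component of the $j$th corner of $\theta_n$ in the $i$th summand of $C^*(F_n)$. So asymptotic linearity gives asymptotic naturality, for $\Gamma$ and for $\Gamma^{-1}$.

For the last assertion, exact maps $\theta_{n,i}$ show that an asymptotically linear function is a continuous module homomorphism. If $E$ is stable, then the $\theta_{n,i}$ can be replaced by exact maps with an error that tends to zero uniformly in $i$, which gives the converse. (To apply stability, regard $(\theta_{n,i})_i\oplus\id$ as a single embedding.)
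\end{proof}

\section{Algebras with Prescribed Maps}

In \cite[Section 8]{pow} it is observed that a representation summed with a rescaled copy of itself can give a rigid algebra. We use several independent rescalings to impose several linear constraints on maps.

Fix distinct numbers $t_0,\dots,t_m$ in $(0,1)$ and put
\[
\Omega_0=\{1,t_0\},\qquad\Omega_c=\{\pm1,\pm t_c,i\}\quad(1\le c\le m),\qquad\Omega=\prod_{c=0}^m\Omega_c.
\]
The coordinate functions on $\Omega$ are denoted $s_0,\dots,s_m$.

\begin{defn}
A \emph{system} $\bX=(M;X_1,\dots,X_m)$ is a full matrix algebra $M$ together with self-adjoint subspaces $X_c\ni1$ which jointly generate $M$. We set $X_0=\bbC1$.

Let $\bY=(N;Y_1,\dots,Y_m)$ be another system and let $B$ be a C*-algebra. A \emph{morphism $\bX\to\bY$ over $B$} is a $*$-homomorphism $\rho:M\to N\otimes B$ with $\rho(X_c)\subseteq Y_c\otimes B$ for $0\le c\le m$. It is \emph{constant} if its range lies in $1\otimes B$.
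\end{defn}

We identify $B$ with $1\otimes B$. To a system we associate the indecomposable unital algebra
\[
E(\bX)=\begin{bmatrix}\bbC1&\sum_{c=0}^ms_cX_c\\0&\bbC1\end{bmatrix}\subseteq M_2(C(\Omega)\otimes M).
\]
It generates $M_2(C(\Omega)\otimes M)$, and $\Delta(E(\bX)\otimes B)=B\oplus B$.

A map $E(\bX)\to E(\bY)\otimes B$ is \emph{degenerate} if its range lies in $B\oplus B$. A morphism $\rho$ and a partial isometry $b\in B$ with $b^*b=\rho(1)$ determine a map by
\[
e_{11}\mapsto bb^*e_{11},\qquad e_{22}\mapsto b^*be_{22},\qquad s_cxe_{12}\mapsto s_cb\rho(x)e_{12}\quad(x\in X_c).
\]
We call such maps \emph{proper}. When $b=\rho(1)$ the map is $\id\otimes\rho$.

\begin{prop}\label{split}
For any C*-algebra $B$, every map $\phi:E(\bX)\to E(\bY)\otimes B$ is the orthogonal sum of a degenerate map and a proper map. The element $b$ is the coefficient of $s_0e_{12}$ in $\phi(s_0e_{12})$.
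\end{prop}

\begin{proof}
\emph{Step 1.} Fix $k\in\{0,\dots,m\}$, put $t=t_k$, and write $\phi(e_{22})=Q=Q_1\oplus Q_2$. At $s\in\Omega$ the element $\phi(s_ke_{12})$ has the form
\[
T(s)=\begin{bmatrix}\alpha&\beta(s)\\0&\gamma\end{bmatrix},\qquad\alpha,\gamma\in B,\quad\beta(s)=\sum_cs_c\beta_c,\quad\beta_c\in Y_c\otimes B.
\]
We claim that $\beta_c=0$ for $c\ne k$, that $\beta_k$ is a partial isometry, and that $\alpha^*\beta_k=0=\beta_k\gamma^*$.

Since $|s_k|^2$ takes only the values $1$ and $t^2$,
\begin{equation}\label{quad}
(T^*T)^2-(1+t^2)T^*T+t^2Q=0.
\end{equation}
The $(1,1)$ entry shows that $\alpha^*\beta(s)\beta(s)^*\alpha$ is independent of $s$. Restrict to real $s$ and average over the signs of $s_1,\dots,s_m$. Then $\sum_cs_c^2\alpha^*\beta_c\beta_c^*\alpha$ is independent of $s$, and so $\alpha^*\beta_c=0$ for all $c$. The $(2,2)$ entry of the corresponding identity for $TT^*$ gives $\beta_c\gamma^*=0$.

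Thus $T^*T$ is the orthogonal sum of $\alpha^*\alpha$, $\gamma^*\gamma$ and $K(s)=\beta(s)^*\beta(s)$. Hence $K(s)$ satisfies \eqref{quad} with $Q$ replaced by $q=Q_2-\operatorname{supp}(\gamma^*\gamma)$, which does not depend on $s$. Put $G_c=\beta_c^*\beta_c$ and $G_{cd}=\beta_c^*\beta_d+\beta_d^*\beta_c$. Averaging over signs gives
\[
\Bigl(\sum_cs_c^2G_c\Bigr)^2+\sum_{c<d}s_c^2s_d^2G_{cd}^2-(1+t^2)\sum_cs_c^2G_c+t^2q=0.
\]
Taking the mixed difference in $s_c^2$ and $s_d^2$, for $c\ne d$, we get
\[
G_cG_d+G_dG_c+G_{cd}^2=0.
\]
So the spectrum of $G_cG_d$ lies in the closed left half-plane. Its nonzero part is that of the positive operator $G_c^{1/2}G_dG_c^{1/2}$. Therefore $G_cG_d=0$ and $G_{cd}=0$, and $K(s)$ is the orthogonal sum $\sum s_c^2G_c$. If $\mu\neq0$ is in the spectrum of $G_c$, then both $\mu$ and $t_c^2\mu$ lie in $\{1,t^2\}$. This forces $\mu=1$ and $c=k$, which proves the claim.

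\emph{Step 2.} For $k=0$ we have $\beta_0=b\in B$. Put $n=bb^*\oplus b^*b$. The element $s_0^21$ is central in $C^*(E(\bX))$, and its image is
\[
TT^*+T^*T=Z+s_0^2n,\qquad\text{with }Z\in B\oplus B.
\]
Let $a\in E(\bX)$ and write $\phi(a)=a'+\sum_cs_ca_ce_{12}$, with $a'\in B\oplus B$. Fixing $s_0$ and varying the other coordinates, we see that the block diagonal operator $Z+s_0^2n$ commutes with $a'$ and with each $a_ce_{12}$. Since $s_0^2$ takes two values, so does $n$. Thus $\phi$ is the sum of the maps $n\phi$ and $(1-n)\phi$, and we may assume that it equals one of them.

\emph{Step 3.} Suppose that $\phi=(1-n)\phi$. Then $\phi(s_0e_{12})$ is block diagonal, and so is its polar part $\phi(e_{12})$. For self-adjoint $x\in X_c$, the element $\phi(s_cxe_{22})=\phi(e_{21})\phi(s_cxe_{12})$ is upper triangular. It is also normal with finite spectrum, so its adjoint is a polynomial in it. Hence it is block diagonal. So is $\phi(s_cxe_{12})$, and $\phi$ is degenerate.

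\emph{Step 4.} Suppose that $\phi=n\phi$, so that $\phi(e_{12})=be_{12}$. Put $p=b^*b$. By Step 1, for $k\ge1$ we have $\phi(s_ke_{22})=s_kve_{22}$, where $v$ is a normal element of $N\otimes pBp$. Each $\zeta$ in the spectrum of $v$ satisfies $\zeta\Omega_k\subseteq\Omega_k$, so $\zeta=1$. Thus $\phi(s_ke_{22})=s_kpe_{22}$.

For self-adjoint $x\in X_c$, $c\ge1$, it follows that
\[
\phi(xe_{22})=\sum_d(s_d/s_c)z_de_{22},\qquad z_d\in Y_d\otimes pBp.
\]
This element is self-adjoint. The real points of $\Omega$ show that each $z_d$ is self-adjoint. The points with $s_c=i$ and all other coordinates real then show that $z_d=0$ for $d\ne c$. Since the $X_c$ generate $M$, we have $\phi(xe_{22})=\rho(x)e_{22}$ on $M$ for a morphism $\rho$. So $\phi$ is proper.
\end{proof}

\section{Incompleteness of the Metrized Dimension Module}

We construct two systems such that the nonconstant morphisms from either one to the other are given by representations of a rotation algebra.

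Let $\lambda=e^{2\pi i\sqrt2}$ and let $\sA_\lambda$ be the rotation algebra, generated by unitaries with $vu=\lambda uv$. It is simple and infinite-dimensional. In $M_6$, with matrix units $f_{ij}$ and $f_i=f_{ii}$, put
\[
S=f_{12}+f_{34}+f_{45},\quad T=f_{13}+f_{24}+f_{46},\quad T_\lambda=f_{13}+\lambda f_{24}+f_{46}.
\]
The six pairs $ij$ that occur here are the edges of a connected graph whose only cycle is the square $1,2,4,3$.

Let $M=M_6\otimes M_6$, with tensor factors $L$ and $R$, and write $z^L=z\otimes1$ and $z^R=1\otimes z$. Choose self-adjoint bases of the traceless parts $L_0$ and $R_0$. Put $\ang z=\operatorname{span}\{1,z,z^*\}$. Let $(U_j,W_j)$ run through the following pairs of subspaces of $M$.
\begin{enumerate}
\item[(a)] $(\ang g,R)$, where $g$ is a basis element of $L_0$, or is the sum of all the basis elements of $L_0$ and $R_0$.
\item[(b)] $(\ang g,\bbC1)$, where $g$ is a basis element of $R_0$.
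\item[(c)] $(\ang{f_i^L},\ang{f_i^R})$ for $1\le i\le6$, $(\ang{S^L},\ang{S^R})$ and $(\ang{T^L},\ang{T_\lambda^R})$.
\end{enumerate}
Define
\[
\bX=(M;(U_j),(W_j)),\qquad\bX'=(M;(W_j),(U_j)).
\]
By symmetry, morphisms $\bX\to\bX$ are the same as morphisms $\bX'\to\bX'$, and morphisms $\bX\to\bX'$ are the same as morphisms $\bX'\to\bX$.

Put $\sA=M_6\otimes\sA_\lambda$ and define a unital $*$-homomorphism $w:M\to R\otimes\sA$ by
\[
w(y^R)=1\otimes(y\otimes1),\qquad w(f_{ij}^L)=f_{ij}^R\otimes(1\otimes u_{ij}),
\]
where $u_{ii}=1$, $u_{12}=u_{34}=u_{45}=u$, $u_{13}=u_{46}=v$ and $u_{24}=\lambda v$. The only consistency condition is $u_{12}u_{24}=u_{13}u_{34}$, which is the relation $\lambda uv=vu$. Since every $W_j$ lies in $R$, on which $w$ is constant, $w$ is a morphism $\bX\to\bX'$ over $\sA$.

\begin{lma}\label{morph}
(i) The morphisms $\bX\to\bX$ over $B$ are the homomorphisms $x\mapsto x\otimes e+1\otimes\pi(x)$, where $\pi:M\to B$ is a $*$-homomorphism and $e$ is a projection orthogonal to $\pi(1)$.

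(ii) The morphisms $\bX\to\bX'$ over $B$ are the orthogonal sums of a constant morphism and a morphism $(\id\otimes\kappa)w$, where $\kappa:\sA\to B$ is a $*$-homomorphism.
\end{lma}

\begin{proof}
All the homomorphisms listed are morphisms. Let $\rho$ be a morphism. We may assume that $B$ is unital and $\rho(1)=1$.

(i) By (a) and (b), $\rho(g)=g\otimes e_g+1\otimes\pi(g)$ for each basis element $g$. The condition on their sum shows that all the $e_g$ equal one self-adjoint element $e$. Extend $\pi$ linearly to $L_0+R_0$.

For nonzero $x\in L_0$ and $y\in R_0$, the elements $1,x,y,xy$ are linearly independent. So $[\rho(x),\rho(y)]=0$ shows that $e$ commutes with $\pi(x)$ and $\pi(y)$. For noncommuting $x,x'\in L_0$, the identity $\rho([x,x'])=[\rho(x),\rho(x')]$ then gives $e^2=e$. If $x$ is a self-adjoint unitary in $L_0$ or $R_0$, then $\rho(x)^2=1$ gives $e\pi(x)=0$. Such elements span $L_0+R_0$, and (i) follows.

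(ii) By (b), $\rho$ is constant on $R$. Replace $B$ by the relative commutant of $\rho(R)$. By (a), it remains to determine a unital $*$-homomorphism $\rho:M_6\to M_6\otimes B$ with
\[
\rho(f_i)=f_i\otimes e_i+1\otimes\pi_i,\qquad\rho(S)\in\ang S\otimes B,\qquad\rho(T)\in\ang{T_\lambda}\otimes B.
\]
Since $\sum\rho(f_i)=1$, all the $e_i$ equal $e=1-\sum\pi_i$. The $k$th diagonal entries of $\rho(f_i)$ and $\rho(f_j)$, for $k\notin\{i,j\}$, show that the $\pi_i$ are orthogonal projections. So $e$ is a projection orthogonal to them.

Let $z$ be one of $S,S^*,T,T^*$. For each $j$ there is an $i$ with $zf_j=f_izf_j$, and so
\[
e\rho(z)\pi_j=(f_i\otimes e)\rho(z)\pi_j.
\]
This element is supported in one row and lies in $\ang S\otimes B$ or $\ang{T_\lambda}\otimes B$. Neither space has a nonzero element supported in one row. Hence $e\rho(z)(1-e)=0$ for all four $z$, and $e$ commutes with the range of $\rho$.

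On the range of $e$ we have $\rho(f_i)=f_i\otimes e$, so $\rho(f_{ij})=f_{ij}\otimes u_{ij}$ with $u_{ij}$ unitary. The conditions on $\rho(S)$ and $\rho(T)$ say that the $u_{ij}$ have the form used to define $w$, for some unitaries $u$ and $v$. The square gives $vu=\lambda uv$.

On the range of $1-e$ we have $\rho(f_i)=\pi_i$. For an edge $ij$ it follows that
\[
V=\rho(f_{ij})=1\otimes a+z\otimes a'+z^*\otimes a'',\qquad V^*V=1\otimes\pi_j,
\]
where $z$ is $S$ or $T_\lambda$. There is a basis vector annihilated by both $z$ and $z^*$, namely the sixth or the fifth. The corresponding diagonal entry of $V^*V$ gives $a^*a=\pi_j$. The other diagonal entries then give $a'=a''=0$. So this part of $\rho$ is constant.
\end{proof}

Now put
\[
\bE=\bigl(M\otimes M;\ (X_c\otimes1+1\otimes X_c')_c\bigr),\qquad E=E(\bE),
\]
and let $F=E(\bX)$ and $F'=E(\bX')$. We have unital inclusions
\begin{equation}\label{sand}
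F\otimes1\subseteq E\subseteq F\otimes M,\qquad1\otimes F'\subseteq E\subseteq M\otimes F'.
\end{equation}

\begin{lma}\label{three}
The morphisms $\bE\to\bX$ over $B$ are the orthogonal sums $\sigma_0+\sigma_1+\sigma_2$, where $\sigma_0$ is constant and
\[
\sigma_1(x\otimes y)=x\otimes\pi(y),\qquad\sigma_2(x\otimes y)=(\id\otimes\kappa)(w(y)\otimes x)
\]
for $*$-homomorphisms $\pi:M\to B$ and $\kappa:\sA\otimes M\to B$. The same holds for $\bE\to\bX'$ with
\[
\sigma_1(x\otimes y)=(\id\otimes\kappa)(w(x)\otimes y),\qquad\sigma_2(x\otimes y)=y\otimes\pi(x).
\]
Moreover, $E$ has finite embedding type.
\end{lma}

Thus $\sigma_i$ is nonconstant on the $i$th tensor factor only. We say that it has \emph{type $i$}.

\begin{proof}
A morphism $\bE\to\bX$ is a commuting pair of morphisms $\rho:\bX\to\bX$ and $\rho':\bX'\to\bX$ with the same unit. By Lemma \ref{morph}, $\rho(x)=x\otimes e+1\otimes\pi(x)$ and $\rho'(M)\subseteq R\otimes B$. For $x\in L_0$,
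\[
0=[\rho(x),\rho'(y)]=x[e,\rho'(y)]+[\pi(x),\rho'(y)].
\]
The two terms lie in $L_0R\otimes B$ and $R\otimes B$, so $e$ commutes with $\rho'(M)$. On the range of $e$, $\rho'$ commutes with $M\otimes e$ and is therefore constant. This gives $\sigma_1$. On the complement, apply Lemma \ref{morph}(ii) to $\rho'$ over the relative commutant of $\pi(M)$ to obtain $\sigma_0+\sigma_2$. The case of $\bX'$ is symmetric.

Next let $\sigma:\bE\to\bE$ be a morphism over $B=M_k$. Its restriction to the first factor is a morphism $\bX\to\bX$ over $M\otimes B$, so it has the form $x\otimes e+1\otimes\pi(x)$. The constraints (a) show that $e\in B$. Then $\pi$ is a morphism $\bX\to\bX'$ over $M_k$, and it is constant since $\sA$ has no nonzero finite-dimensional representation. The second factor similarly gives $e'\in B$ and a constant $\pi'$. Expanding the commutator of the two restrictions on traceless elements shows that $e$ and $e'$ commute with each other and with $\pi'$ and $\pi$.

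So $\sigma$ is a sum of four morphisms, in each of which either factor is mapped identically or constantly. Each of these is determined up to unitary equivalence by a multiplicity. By Proposition \ref{split}, the only other indecomposable maps are the $2|\Omega|$ degenerate ones.
\end{proof}

Let $D$ be the unital AF algebra whose dimension group is $G=\mathbb Q(\sqrt2)$, with the order of $\mathbb R$ and order unit $1$. It is simple, it has a unique tracial state $\tau$, and $D\cong D\otimes M^{\otimes\infty}$.

We use the following case of Schafhauser's theorem \cite[Theorem D]{sch}. Let $C$ be a separable, simple, unital, nuclear C*-algebra that satisfies the UCT and has a unique trace. Let $D_1$ be a simple unital AF algebra with a unique trace and divisible $K_0$-group. Then every homomorphism $K_0(C)\to K_0(D_1)$ that preserves the unit and the trace is induced by a unital $*$-homomorphism, which is unique up to approximate unitary equivalence.

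The range of the trace on $K_0(\sA_\lambda)$ is $\mathbb Z+\sqrt2\,\mathbb Z$ (see \cite{dav}), and $G$ is a field. Applying the theorem to the corners of $D\otimes\sK$ we obtain the following fact, which is elementary for a matrix algebra in place of $\sA\otimes M$.
\begin{enumerate}
\item[$(*)$] The $*$-homomorphisms $\kappa:\sA\otimes M\to D\otimes\sK$ are classified up to approximate unitary equivalence by $\tau(\kappa(1))$, and every value in $G_+$ occurs.
\end{enumerate}

\begin{thm}\label{counter}
The indecomposable algebra $E$ has finite embedding type, and $A=F\otimes D$ and $A'=F'\otimes D$ are direct limits of elementary $E$-algebras with unital embeddings. There is a bicontinuous $V_E$-module isomorphism $\Gamma:H(A)\to H(A')$ with $\Gamma(\Sigma(A))=\Sigma(A')$. However, $A\otimes\sK$ and $A'\otimes\sK$ are not isomorphic.
\end{thm}

\begin{proof}
Write $D$ as the closed union of unital finite-dimensional subalgebras $D_k$. By \eqref{sand} there are unital embeddings
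\[
F\otimes D_k\otimes M^{\otimes k}\subseteq E\otimes D_k\otimes M^{\otimes k}\subseteq F\otimes D_{k+1}\otimes M^{\otimes(k+1)}.
\]
Thus $A\cong F\otimes D\otimes M^{\otimes\infty}$ is a limit of the required kind, and so is $A'$.

\emph{The semigroups.} Put $B=D\otimes\sK$, and let $\phi$ be a map from $E$ to $F\otimes B$ or $F'\otimes B$. The partial isometry $b$ of Proposition \ref{split} extends to a unitary. After an inner conjugation we may therefore write
\[
\phi=(\delta_1\oplus\delta_2)+\id\otimes(\sigma_0+\sigma_1+\sigma_2).
\]
Here $\delta_1,\delta_2:C^*(E)\to B$ are $*$-homomorphisms orthogonal to the $\sigma_i$, and the $\sigma_i$ are as in Lemma \ref{three}. The \emph{parameters} of $\phi$ are the three numbers $\tau(\sigma_i(1))$, together with the $2|\Omega|$ traces of the images of the minimal central projections of $C^*(E)$ under $\delta_1$ and $\delta_2$.

The element $b$, and the projections $e$ in the proof of Lemma \ref{morph}, are coefficients of the values of the maps concerned. So the parameters are traces of projections that depend continuously on $\phi$, and they are unchanged by inner conjugation. They are therefore locally constant functions on $H(A)$ and $H(A')$.

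By $(*)$ every tuple in $G_+^{2|\Omega|+3}$ occurs. Also, two maps with the same parameters are approximately inner equivalent. To see this, use $(*)$ to choose a partial isometry $z\in B$ that approximately intertwines the coefficient homomorphisms of the $\sigma_i$, and choose partial isometries $z_1,z_2$ that intertwine the $\delta_1$ and the $\delta_2$. Then extend $(z+z_1)\oplus(z+z_2)$ to an inner unitary.

Hence $H(A)$ and $H(A')$ are both the discrete semigroup $G_+^{2|\Omega|+3}$. Let $\Gamma$ be the bijection that preserves parameters. A class lies in the scale if and only if both components of $\phi(1)$ have trace at most $1$, so $\Gamma$ preserves scales.

\emph{The action.} Let $\theta:E\to E\otimes M_k$ be a map. We show that $\Gamma(x\theta)=\Gamma(x)\theta$. By additivity it suffices to treat three cases.

Let $F_0=E(\bbC;\bbC,\dots,\bbC)$, which is a subalgebra of both $F$ and $F'$. By Proposition \ref{split}, a class has $\sigma_1=\sigma_2=0$ if and only if it is represented by a map into $F_0\otimes B$. On such classes $\Gamma$ does not change the representative. Composition with $\theta$ preserves this property, which settles the first case.

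Next let $x$ be of type 1, with parameter $t$. Choose $\kappa:\sA\otimes M\to B$ with $\tau(\kappa(1))=t$. Define maps
\[
\alpha:F\otimes M\to F\otimes B,\qquad\alpha':F\otimes M\to F'\otimes B
\]
by tensoring the identity of $M_2(C(\Omega))$ with
\[
a\otimes y\mapsto a\otimes\kappa(1\otimes y),\qquad a\otimes y\mapsto(\id\otimes\kappa)(w(a)\otimes y)
\]
respectively. They agree on $F_0\otimes M$. If $\iota:E\to F\otimes M$ is the inclusion, then $x=[\alpha\iota]$ and $\Gamma(x)=[\alpha'\iota]$.

The map $(\iota\otimes\id)\theta:E\to F\otimes M\otimes M_k$ has a finite-dimensional coefficient algebra, so it has no summand of type 2. Up to inner equivalence it is the sum of a map into $F_0\otimes M\otimes M_k$ and a map of type 1. The maps $\alpha\otimes\id$ and $\alpha'\otimes\id$ agree on the first summand. They take the second to maps of type 1 with the same unit. So $x\theta$ and $\Gamma(x)\theta$ have the same parameters.

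The case of type 2 follows by interchanging $F$ and $F'$.

\emph{Nonisomorphism.} Suppose that $\Phi:F\otimes B\to F'\otimes B$ is an isomorphism. Fix a nonzero projection $q\in B$ and put $\phi(a)=\Phi(a\otimes q)$. By (b) there is an index $c$ with $X_c=\ang g$, $g$ nonscalar, and $X'_c=\bbC1$. The morphism $\rho$ given by Proposition \ref{split} has $\rho(g)=h\in B$. Therefore
\[
\phi(s_cge_{12})-\phi(s_ce_{12})\,he_{22}\in\Delta(F'\otimes B).
\]
Now $\Phi^{-1}$ maps $\Delta(F'\otimes B)$, which contains $he_{22}$, onto $\Delta(F\otimes B)$. Applying $\Phi^{-1}$ and taking the $(1,2)$ entry gives $g\otimes q\in1\otimes B$. This is false.
\end{proof}

\begin{rem}
By Theorem \ref{fixed} the algebra $E$ is not stable, so finite embedding type does not imply stability. This $E$ is not a digraph algebra. We have not determined whether the unmodified invariant of \cite{pow} is complete for every digraph algebra. The next section shows that it cannot be proved complete by way of stability.
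\end{rem}

\section{Digraph Algebras and Standard Diagonals}

For a finite connected poset $P$ let $A(P)=\operatorname{span}\{e_{vw}:v\le w\}$, which generates the full matrix algebra. Our posets are modelled on the graphs of Cai, F\"urer and Immerman \cite{cfi}, and our maps on the quantum isomorphisms of \cite{ats}.

Let $J$ be a finite set with a family of subsets $\ell$, called \emph{lines}. For each line let $C_\ell$ be a coset of a subgroup of $\bbF_2^\ell$. The associated poset $P$ has minimal elements $(j,a)\in J\times\bbF_2$ and maximal elements $(\ell,f)$ with $f\in C_\ell$. The order is given by
\[
(j,a)<(\ell,f)\iff j\in\ell\text{ and }f(j)=a.
\]
The sets $\{j\}\times\bbF_2$ and $\{\ell\}\times C_\ell$ are its \emph{fibres}.

Let $P'$ be given by other cosets of the same subgroups. For each fibre take projections $\Pi_g\in M_k$ with sum $1$, indexed by the translations $g$ that carry this fibre onto the corresponding fibre of $P'$. Denote them by $\Pi_{j,a}$ or $\Pi_{\ell,g}$. Then $U=\sum_{v,g}e_{v+g,v}\otimes\Pi_g$ is unitary, and we put $\phi(x)=U(x\otimes1)U^*$. The projections $\phi(e_{vv})$ are block diagonal. For $v=(j,\cdot)<w=(\ell,\cdot)$ we have
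\begin{equation}\label{edge}
\phi(e_{vw})=\sum_{a,g}e_{v+a,w+g}\otimes\Pi_{j,a}\Pi_{\ell,g},
\end{equation}
and $v+a<w+g$ precisely when $g(j)=a$.

The obstruction in the next proof is the signature invariant of Choi \cite{choi}, applied to spin matrices as in Hastings and Loring \cite{hl}.

\begin{thm}\label{unstable}
There is a digraph algebra on $\bbC^{60}$ that is not perturbationally stable.
\end{thm}

\begin{proof}
Let $J=\{1,2,3\}\times\{+,-\}$. The lines are the twelve pairs whose members have different first coordinates, and $C_\ell=\bbF_2^\ell$. Then $P=P'$ has $60$ elements.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Let $H_1,H_2,H_3\in M_{n+1}$ be the spin $n/2$ matrices divided by $n/2$. They are self-adjoint contractions whose commutators have norm at most $2/n$. The operator $\sum\sigma_i\otimes H_i$ has the eigenvalue $1$ with multiplicity $n+2$, and the eigenvalue $-1-2/n$ with multiplicity $n$. On $(\bbC^2)^{\otimes3}\otimes\bbC^{n+1}$ define self-adjoint unitaries
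\[
Z_{i,+}=\sigma_3^{(i)}\otimes1,\qquad Z_{i,-}=\sigma_3^{(i)}\otimes H_i+\sigma_1^{(i)}\otimes(1-H_i^2)^{1/2},
\]
where the superscript indicates the tensor factor. Then
\[
\tfrac12(Z_{i,+}Z_{i,-}+Z_{i,-}Z_{i,+})=1\otimes H_i.
\]

Let $\Pi_{j,a}$ be the spectral projection of $Z_j$ for $(-1)^a$. The two unitaries on a line commute asymptotically as $n\to\infty$, so they are asymptotic to a commuting pair of self-adjoint unitaries. Let the $\Pi_{\ell,g}$ be the joint spectral projections of this pair. By \eqref{edge}, the resulting $*$-homomorphisms $\phi_n$ have defects tending to zero.

Suppose that there are maps $\psi=\psi_n:A(P)\to A(P)\otimes M_{8(n+1)}$ with $\|\psi_n-\phi_n\|\to0$. Each $\psi(e_{vv})$ is a block diagonal projection close to $\phi_n(e_{vv})$. For large $n$ it is therefore supported on the fibre of $v$.

Let $\Lambda_j$ be the diagonal matrix with entry $(-1)^a$ at $(j,a)$, entry $(-1)^{f(j)}$ at $(\ell,f)$ for $\ell\ni j$, and all other entries zero. Fix $o\in P$, and put
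\[
Y_j=\psi(e_{ov})\Lambda_j\psi(e_{vo}),\qquad v=(j,0).
\]
Let $j\in\ell$ and $w=(\ell,0)$. Then $\psi(e_{vw})$ lies in $A(P)\otimes M_{8(n+1)}$ and goes from the fibre of $w$ to the fibre of $v$, so it commutes with $\Lambda_j$. Hence $Y_j=\psi(e_{ow})\Lambda_j\psi(e_{wo})$. Since $\psi(e_{ww})$ and the $\Lambda_j$ all commute, the two operators $Y_j$ on a line commute. So the self-adjoint operators
\[
K_i=\tfrac12(Y_{i,+}Y_{i,-}+Y_{i,-}Y_{i,+}),\qquad i=1,2,3,
\]
commute. Diagonalising them simultaneously shows that the spectrum of $\sum\sigma_i\otimes K_i$ is symmetric about $0$, counting multiplicity.

On the other hand $\phi_n(e_{ov})\Lambda_j\phi_n(e_{vo})=U(e_{oo}\otimes Z_j)U^*$. So $K_i$ is asymptotic to $U(e_{oo}\otimes1\otimes H_i)U^*$. For large $n$, then, $\sum\sigma_i\otimes K_i$ has $8(n+2)$ eigenvalues above $1/2$ and $8n$ eigenvalues below $-1/2$. This is a contradiction.
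\end{proof}

A map between digraph algebras is \emph{regular} if it is a direct sum of multiplicity one maps. In a regular direct system one may choose matrix units that map to sums of matrix units. The closed union of the diagonals is then a \emph{standard diagonal} of the limit. The regular maps between the algebras $A(P)\otimes M_n$ form an \emph{isoclassic} family if any two direct systems with isomorphic algebraic limits are linked by a commuting diagram of regular maps \cite[Section 9]{pow}.

Regular maps with irregular factorisations appear in \cite[Section 11]{pow}. We use a factorisation that passes through a different poset. The fact that a quantum isomorphism composed with its dual can be a sum of ordinary automorphisms is central to the work of Musto, Reutter and Verdon \cite{mrv}.

\begin{thm}\label{diag}
(i) There is a unital regular limit of digraph algebras with two standard diagonals such that no bounded automorphism carries one onto the other.

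(ii) There is a connected poset whose regular maps do not form an isoclassic family.
\end{thm}

\begin{proof}
Let $J$ be a $3\times3$ grid whose lines are its rows and columns. Define $P_0$ by the six equations $\sum_{j\in\ell}f(j)=0$. Define $P_1$ in the same way, but with right-hand side $1$ for the last column. Both posets are connected and have $42$ elements.

They are not isomorphic. Call two distinct minimal elements neighbours if they have a common upper bound. Two minimal elements have the same neighbours precisely when they lie in the same fibre. So an isomorphism preserves the nine minimal fibres. A transversal of these fibres is a function $J\to\bbF_2$, and the maximal elements that lie only above members of the transversal correspond to the equations it satisfies. There can be six of these for $P_0$. There are at most five for $P_1$, as we see by adding all the equations.

Let $Z_j\in M_4$ be the entries of the Mermin--Peres square \cite{mer},
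\[
\begin{matrix}
\sigma_1\otimes1&1\otimes\sigma_1&\sigma_1\otimes\sigma_1\\
1\otimes\sigma_3&\sigma_3\otimes1&\sigma_3\otimes\sigma_3\\
\sigma_1\otimes\sigma_3&\sigma_3\otimes\sigma_1&\sigma_2\otimes\sigma_2.
\end{matrix}
\]
The entries on a line commute. Their product is $1$, except on the last column where it is $-1$. Take the $\Pi$'s to be their spectral and joint spectral projections. By \eqref{edge} we obtain unital maps
\[
A(P_0)\to A(P_1)\otimes M_4,\qquad A(P_1)\to A(P_0)\otimes M_4.
\]
The composition in either order is the map associated in the same way with the operators $Z_j\otimes Z_j$. Any two $Z_j$ commute or anticommute, so these nine operators all commute. Their product along each line is $1$. In a joint eigenbasis the composition is therefore
\begin{equation}\label{reg}
e_{vw}\mapsto\sum_{l=1}^{16}e_{g_lv,g_lw}\otimes e_{ll},
\end{equation}
where the $g_l$ are translations by solutions of the homogeneous equations. These are automorphisms of both posets.

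Let $A_0$ be the algebraic limit of
\[
A(P_0)\to A(P_1)\otimes M_4\to A(P_0)\otimes M_{16}\to A(P_1)\otimes M_{64}\to\cdots
\]
and let $A$ be its closure. By \eqref{reg}, the terms involving $P_i$ form a regular system. This gives standard diagonals $C_i$ of $A$ for $i=0,1$.

(i) For characters $\xi,\eta$ of $C_i$, write $\xi\preceq\eta$ if there is an $a\in A$ with $\inf\|paq\|>0$. Here the infimum is over the projections $p,q\in C_i$ with $\xi(p)=\eta(q)=1$. A bounded automorphism carrying $C_0$ onto $C_1$ would give an isomorphism between the two relations.

A character of $C_i$ is given by vertices $v_k\in P_i$ and labels $l_k\in\{1,\dots,16\}$ with $v_k=g_{l_k}v_{k-1}$. For $i=1$ there is also an initial label for the factor $M_4$, which plays no part. By density it is enough to test elements $a$ of the building blocks. We find that $\xi\preceq\eta$ if and only if
\[
l_k(\xi)=l_k(\eta)\quad\text{and}\quad v_k(\xi)\le v_k(\eta)\qquad\text{for all large }k.
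\]
Consider the characters whose labels eventually agree with a given sequence $(l_k)$. For these, $(g_{l_k}\cdots g_{l_1})^{-1}v_k(\xi)$ is eventually constant. Its final value defines a surjection onto $P_i$, under which $\preceq$ is the pullback of $\le$. Hence every connected component of $\preceq$ is a preorder whose quotient poset is $P_i$. Since $P_0\not\cong P_1$, there is no such automorphism.

(ii) Form $P$ by identifying a minimal element of $P_0$ with one of $P_1$. Collapsing the other part to this point gives a retraction $r_i:P\to P_i$. This determines the multiplicity one map
\[
A(P)\to A(P_i)\otimes M_{|P|},\qquad e_{vw}\mapsto e_{r_iv,r_iw}\otimes e_{vw},
\]
whose restriction to $A(P_i)$ is inner equivalent to $x\mapsto x\otimes e_{11}$. Before each map of the regular $P_i$-system, insert the inclusion $A(P_i)\subseteq A(P)$ followed by this map. We obtain a regular system of algebras $A(P)\otimes M_n$ with algebraic limit $A_0\otimes M_\infty$, where $M_\infty$ denotes the finite matrices. The limit is the same for $i=0$ and $i=1$.

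A commuting diagram of regular maps between these two systems would give regular maps
\[
A(P_0)\to A(P_1)\otimes M_n\to A(P_0)\otimes M_{n'}
\]
whose composition is a sum of multiplicity one maps given by automorphisms. Multiplicity one summands of the two factors give order preserving functions $f:P_0\to P_1$ and $g:P_1\to P_0$. By uniqueness of indecomposable decompositions \cite[Theorem 3.4]{pow}, $gf$ is an automorphism. Since $|P_0|=|P_1|$, it follows that $f$ is an isomorphism, which is a contradiction.
\end{proof}

The scaled regular dimension module is a complete invariant for regular systems \cite[Section 9]{pow}. So (ii) shows that it is not in general an invariant of the algebraic limit.

\section{The Categories LIM, AFA and AFA$_\epsilon$}

The category LIM consists of the closed unions of chains of finitely acting algebras. The category AFA$_\epsilon$ is defined like AFA, except that the approximating algebras lie in $C^*(A)$ and need only be nearly contained in $A$. It is asked in \cite[Section 2]{pow} whether either coincides with AFA. The answer shows that Theorem \ref{general} applies to algebras that have no presentation as a direct limit of finitely acting algebras.

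\begin{thm}\label{cats}
$\mathrm{LIM}\subsetneq\mathrm{AFA}\subsetneq\mathrm{AFA}_\epsilon$.
\end{thm}

\begin{proof}
Let $h$ be the convergent sequence $(1+1/n)$. The algebra spanned by $1$ and $he_{12}$ is two-dimensional but not finitely acting, so it is not in AFA. Replacing $h$ by eventually constant approximants shows that it is in AFA$_\epsilon$.

For the first inclusion, let $Y\subseteq M_8$ be the space of matrices
\[
a\oplus b\oplus c\oplus z\oplus\frac1{\sqrt2}\begin{bmatrix}a&b\\c&-z\end{bmatrix}\oplus\frac1{\sqrt2}\begin{bmatrix}a&c\\b&-\bar\lambda z\end{bmatrix}.
\]
Let $D$ and $D_k$ be as in Section 4. If an element of $Y\otimes D$ is unitary, then so are $a,b,c,z$. Orthogonality of the columns then shows that $u=a^*b$ and $v=a^*c$ satisfy $vu=\lambda uv$. Conversely, $\sA_\lambda$ embeds unitally in $D$, and $(a,b,c,z)=(1,u,v,vu)$ gives a unitary $W\in Y\otimes D$.

Choose projections $q_1,\dots,q_r$ that generate $M_8$, and use matrix units indexed by $0,\dots,r,0',\dots,r'$. For a C*-subalgebra $B\subseteq D$, let $N(B)$ be the algebra spanned by the projections $e_{\nu\nu}\otimes1\otimes1$ and the spaces
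\[
e_{00'}\otimes Y\otimes B,\qquad e_{0i'}\otimes q_i\otimes B,\qquad e_{i0'}\otimes q_i\otimes B\qquad(1\le i\le r).
\]
Let $N_\infty$ be the finitely acting algebra spanned by the $e_{\nu\nu}$ and $e_{00'}\otimes W$. Let $A$ be the algebra of convergent sequences in $N(D)$ with limit in $N_\infty$. The sequences whose first $n$ terms lie in $N(D_k)$, and which are then constant, form a finitely acting subalgebra. These subalgebras approximate every finite subset of $A$, so $A\in\mathrm{AFA}$.

Suppose that $A$ is the closed union of a chain of finitely acting algebras $A_k$. The limit map takes some $A_k$ onto $N_\infty$. Since $A_k$ is finite-dimensional, each $e_{\nu\nu}$ lifts to an idempotent in $A_k$. For large $j$ the $j$th term of this idempotent has diagonal part $e_{\nu\nu}$. So $e_{\nu\nu}$ is its range projection if $\nu$ is unprimed, and its support projection if $\nu$ is primed. Thus $C^*(A_k)$ contains sequences that are eventually equal to $e_{\nu\nu}$.

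By compression, $C^*(A_k)$ also contains a sequence that is eventually of the form $e_{00'}\otimes W_j$, with $W_j\in Y\otimes D$ and $W_j\to W$. The spectra of the $W_j^*W_j$ lie in one finite set, so $W_j$ is unitary for large $j$.

Fix such a $j$, and for $l\ge k$ let $C_l$ be the finite-dimensional C*-algebra of $j$th terms of $C^*(A_l)$. It contains the $e_{\nu\nu}$ and $e_{00'}\otimes W_j$. By density and compression, for large $l$ it contains elements $e_{0i'}\otimes q_i\otimes d_i$ and $e_{i0'}\otimes q_i\otimes d_i'$ with $d_i$ and $d_i'$ invertible. Taking range and support projections, we see that it contains $e_{00}\otimes M_8\otimes1$ and $e_{0'0'}\otimes M_8\otimes1$. It therefore contains $e_{00'}\otimes1\otimes y$ for every matrix entry $y$ of $W_j$, and hence a copy of $\sA_\lambda$. This is a contradiction.
\end{proof}

\end{document}
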